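\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,mathrsfs,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{A universal extension formula for arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary arc-analytic function on an arc-symmetric semialgebraic set, even a discontinuous one, extends arc-analytically to $\R^n$. The extension is given by a finite averaging formula that does not depend on the function. In a compact real analytic manifold, such a formula exists precisely for the zero sets of blow-analytic functions. This yields an extension theorem for subanalytic arc-analytic functions.
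\end{abstract}
\maketitle


\section{Introduction}
\label{sec:intro}

Kurdyka \cite{Ku} introduced arc-symmetric sets and arc-analytic functions as the varieties and the regular functions of a geometry finer than real algebraic geometry. A function $f$ on a subset $X$ of a real analytic manifold $M$ is \emph{arc-analytic} if its composition with each analytic arc in $X$ is analytic. The set $X$ is \emph{arc-symmetric} if each analytic arc $\gamma:(-1,1)\to M$ with $\gamma((-1,0))\subset X$ lies entirely in $X$.

For semialgebraic data, the basic dictionary between sets and functions is in place. Adamus and Seyedinejad proved that the arc-symmetric sets are the zero sets of arc-analytic functions \cite{AS1}, and that semialgebraic arc-analytic functions extend from these sets to $\R^n$ \cite{AS2}. More general semialgebraic ambient spaces are treated in \cite{AACV}.

An analogous subanalytic theory has long been expected (see \cite{A2}). It faces two difficulties. First, the proof in \cite{AS2} turns $f$ into a Nash function by blowings-up. For a subanalytic $f$, the theorem of Bierstone and Milman \cite{BM1} provides only local blowings-up. For a general $f$ there is no such tool, since $f$ may be discontinuous \cite{BMP}. Second, the class of sets must be restricted. Adamus showed that C-semianalytic arc-symmetric sets are zero sets of arc-analytic functions \cite{A1}, but he recently found compact subanalytic arc-symmetric sets with no globally subanalytic arc-analytic equation \cite{A2}. Subanalytic extension fails for the latter sets (Remark~\ref{rem:sharp}).
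\medskip

We remove the first difficulty by a construction that involves only $X$, and we determine exactly the sets for which this construction exists. We work in two settings at once.
\begin{itemize}
\item[(N)] A \emph{manifold} is a connected affine Nash manifold, such as $\R^n$, and a \emph{morphism} is a Nash map.
\item[(A)] A \emph{manifold} is a compact connected real analytic manifold, and a \emph{morphism} is an analytic map.
\end{itemize}
We write $\OO(M)$ for the ring of morphisms $M\to\R$. A \emph{multi-blowup} $\sigma:Z\to M$ is a finite sequence of blowings-up along closed Nash, respectively analytic, submanifolds.

Following Kuo \cite{Kuo}, we call $f:M\to\R$ \emph{blow-analytic} if $f\circ\sigma\in\OO(Z)$ for some multi-blowup $\sigma$. A function $f$ on a subset $X\subset M$ is called blow-analytic if $f\circ\varphi$ is blow-analytic for every morphism of manifolds $\varphi:T\to M$ with $\varphi(T)\subset X$.

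A \emph{random retraction} of $M$ onto $X$ is a family $(\mu_x)_{x\in M}$ of probability measures on $X$ with the following two properties. For $x\in X$, the measure $\mu_x$ is the Dirac measure $\delta_x$. Moreover, there are a multi-blowup $\sigma:Z\to M$, morphisms $\rho_1,\dots,\rho_N:Z\to M$ with values in $X$, and non-negative functions $w_1,\dots,w_N\in\OO(Z)$, such that
\begin{equation}
\label{eq:mu}
\mu_{\sigma(z)}=\sum_{j=1}^N w_j(z)\,\delta_{\rho_j(z)}\qquad\text{for all }z\in Z.
\end{equation}
The individual $w_j$ and $\rho_j$ need not descend to $M$.

\begin{theorem}
\label{thm:main}
In either setting, the following conditions on a non-empty subset $X$ of a manifold $M$ are equivalent:
\begin{itemize}
\item[(i)] For some multi-blowup $\sigma:Z\to M$, the set $\sigma^{-1}(X)$ is the zero set of an element of $\OO(Z)$.
\item[(ii)] $X$ is the zero set of a blow-analytic function on $M$.
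\item[(iii)] $X$ is arc-symmetric and is a finite union of sets $\{g_0=0,\,g_1>0,\dots,g_r>0\}$, where the $g_i$ are blow-analytic on $M$.
\item[(iv)] Every blow-analytic function on $X$ has a blow-analytic extension to $M$.
\item[(v)] There is a random retraction of $M$ onto $X$.
\end{itemize}
\end{theorem}

A set that satisfies (i), possibly empty, will be called a \emph{blow-analytic set}. In setting (N), these are exactly the arc-symmetric semialgebraic sets. In setting (A), they include all arc-symmetric sets that are C-semianalytic, that is, described by finitely many global analytic equations and inequalities. They also include sets that are not semianalytic (Remark~\ref{rem:sharp}).

Integration against a random retraction gives our extension theorem.

\begin{theorem}
\label{thm:operator}
Let $X$ be a non-empty blow-analytic subset of $M$, and let $(\mu_x)$ be a random retraction onto $X$. For any map $f:X\to\R^k$, put
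\[
Ef(x)\coloneqq\int_X f\,d\mu_x\,,\qquad x\in M.
\]
Then $E$ is linear, $Ef|_X=f$, and $Ef$ takes its values in the convex hull of $f(X)$. Moreover, $Ef$ inherits each of the following properties from $f$:
\begin{itemize}
\item[(a)] being arc-analytic;
\item[(b)] being continuous;
\item[(c)] being blow-analytic;
\item[(d)] being semialgebraic, in setting \emph{(N)}, or globally subanalytic, in either setting.
\end{itemize}
\end{theorem}

To our knowledge, this is the first theorem that extends arc-analytic functions from singular sets without assuming them semialgebraic. Even for semialgebraic functions, the formula and the preservation of convex hulls appear to be new. The main theorems of \cite{AS1} and \cite{AS2} are special cases, and our proof uses neither of them, nor \cite{BM1}.

\begin{remark}
\label{rem:credit}
Extension by averaging is classical for continuous functions \cite{D}, and measure-valued retractions underlie the Lipschitz extension theorems of Lee and Naor \cite{LN}. Those constructions use cut-off functions with small supports, which are not available to us. We use instead Mikhalkin's theorem \cite{Mi} that all closed connected manifolds of a given dimension are related by blowings-up and blowings-down. McCrory and Parusi\'nski \cite{MP} applied that theorem to the weight filtration of arc-symmetric sets. Here it shows that every submanifold is a retract after blowing-up (Lemma~\ref{lem:retraction}), an analogue of retract rationality in the sense of Saltman \cite{Sa}. Induction over smaller and smaller subsets, with a meromorphic cut-off at each step, is also the scheme of the extension theorem of Koll\'ar and Nowak \cite{KN}.
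\end{remark}

Section~\ref{sec:prelim} collects the results that we quote, along with the formal properties of blow-analytic sets. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:corollaries} contains some consequences.


\section{Preliminaries}
\label{sec:prelim}

In this section and the next, submanifolds are closed and connected, and are Nash or analytic according to the setting. Every manifold is regarded as a closed submanifold of a Euclidean space (see \cite{G}, \cite{Sh}).

\subsection{Blowings-up and principalization}

We use two standard facts.
\begin{itemize}
\item[(E)] If $C$ is a submanifold of $Z$, then every element of $\OO(C)$ extends to an element of $\OO(Z)$, and the ideal sheaf of $C$ is generated by finitely many elements of $\OO(Z)$.
\item[(P)] Let $v=(v_1,\dots,v_m):Z\to\R^m$ be a morphism, not identically zero. There are a multi-blowup $\tau:Z'\to Z$ with centres lying over $v^{-1}(0)$, and smooth hypersurfaces $H_1,\dots,H_l$ of $Z'$ with normal crossings, such that the ideal $(v_1\circ\tau,\dots,v_m\circ\tau)$ is locally generated by a monomial in equations of the $H_i$. In particular, $[v\circ\tau]$ extends to a morphism $Z'\to\RP^{m-1}$.
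\end{itemize}
For (E), see \cite{Ca} and \cite[\S\,II.5]{Sh}. Statement (P) is principalization of ideals \cite{Hi}, \cite{BM2}. Its Nash case reduces to the algebraic one by the Artin--Mazur theorem \cite[Thm.\,8.4.4]{BCR}.

Let $\sigma:Z=Z_m\to\dots\to Z_0=M$ be a multi-blowup, with centres $D_i\subset Z_i$ of positive codimension, and let $\sigma_i:Z_i\to M$ be the partial compositions. We allow centres of codimension one, and we consider the list of centres as part of $\sigma$. Put
\[
S(\sigma)\coloneqq\bigcup_{i<m}\sigma_i(D_i).
\]
The map $\sigma$ is proper and surjective, the set $S(\sigma)$ is closed, and $\sigma$ is an isomorphism over $M\setminus S(\sigma)$. We have $\sigma_i^{-1}(S(\sigma_{i+1}))=\sigma_i^{-1}(S(\sigma_i))\cup D_i$. Hence $\sigma^{-1}(S(\sigma))$ is the union of the inverse images of the centres. By (E), it is the zero set of a non-zero, non-negative element of $\OO(Z)$. For a multi-blowup $\tau$ of $Z$,
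\begin{equation}
\label{eq:S}
S(\sigma\circ\tau)=S(\sigma)\cup\sigma(S(\tau)).
\end{equation}

Suppose that $C$ is a submanifold of $Z$ and $\tau:C'\to C$ is a multi-blowup. Blowing up the same centres in the ambient manifolds gives the \emph{induced} multi-blowup $\widehat\tau:Z'\to Z$. The strict transform of $C$ is then a submanifold identified with $C'$, and we have $\widehat\tau|_{C'}=\tau$ and $S(\widehat\tau)=S(\tau)$.

It is well known that analytic arcs lift through multi-blowups. Morphisms lift after the source is blown up.

\begin{lemma}
\label{lem:lift}
Let $\sigma:Z\to M$ be a multi-blowup and let $\varphi:T\to M$ be a morphism of manifolds. There are a multi-blowup $\tau:T'\to T$ and a morphism $\varphi':T'\to Z$ with $\sigma\circ\varphi'=\varphi\circ\tau$. If $\sigma$ is a single blowing-up with centre $D$, and $\varphi(T)\not\subset D$, then one can have $S(\tau)\subset\varphi^{-1}(D)$.
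\end{lemma}

\begin{proof}
By induction, it is enough to treat a single blowing-up. Let $g=(g_1,\dots,g_m)$ generate the ideal of $D$, so that $Z$ is the closure of the graph of $[g]$ in $M\times\RP^{m-1}$. If $\varphi(T)\not\subset D$, apply (P) to $g\circ\varphi$.

Suppose that $\varphi(T)\subset D$. Project a fixed vector of the ambient Euclidean space orthogonally onto the normal space of $D$ in $M$ at $\varphi(t)$, and call the result $v(t)$. For a suitable vector, the morphism $v$ is not identically zero. By (P), the pair $(\varphi\circ\tau,[v\circ\tau])$ extends to a morphism into the projectivized normal bundle of $D$, which is $\sigma^{-1}(D)$.
\end{proof}

In particular, given finitely many multi-blowups of $M$, there is one that factors through each of them by a morphism. It follows that the blow-analytic functions on $M$ form a ring, and that finitely many of them can be turned into morphisms simultaneously. The lemma also shows that they remain blow-analytic after composition with a morphism, and therefore after restriction to a subset.

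\subsection{Blow-analytic sets}

Lemma~\ref{lem:lift} implies that finite unions, finite intersections and inverse images by morphisms of blow-analytic sets are blow-analytic. Every set $S(\sigma)$ is blow-analytic. Since arcs lift, blow-analytic sets are arc-symmetric.

\begin{lemma}
\label{lem:noeth}
\begin{itemize}
\item[(a)] Every blow-analytic set $X\neq M$ is contained in $S(\sigma)$ for some multi-blowup $\sigma$ of $M$.
\item[(b)] Every decreasing sequence of blow-analytic subsets of $M$ is stationary.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (P), the inverse image of $X$ under a suitable multi-blowup is a finite union of smooth hypersurfaces. Append these hypersurfaces to the list of centres.

(b) We use induction on $\dim M$, the case of a point being trivial. Let $X_1\supset X_2\supset\cdots$ be the sequence. We may assume that $X_1\neq M$, so that $X_1\subset S(\sigma)=\bigcup_i\sigma_i(D_i)$ by (a). For each $i$, the blow-analytic subsets $D_i\cap\sigma_i^{-1}(X_k)$ of $D_i$ form a stationary sequence, because $\dim D_i<\dim M$. The union over $i$ of their images is $X_k$.
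\end{proof}

The next lemma is a variant of Kurdyka's description of arc-symmetric sets by resolution of singularities \cite[Thm.\,2.6]{Ku}.

\begin{lemma}
\label{lem:inequalities}
A set $X$ that satisfies condition \emph{(iii)} of Theorem~\ref{thm:main} is blow-analytic.
\end{lemma}

\begin{proof}
Turn the functions that describe $X$ into morphisms, and apply (P) to the product of those that are not identically zero. We obtain a multi-blowup $\sigma:Z\to M$ and hypersurfaces $H_1,\dots,H_l$ with normal crossings, such that each of these non-zero functions is locally on $Z$ a unit times a monomial in equations of the $H_i$.

For $z\in\sigma^{-1}(X)$, intersect all the $H_i$ that contain $z$, and let $C_z$ be the connected component of $z$ in the intersection. If no $H_i$ contains $z$, then $C_z=Z$. Each of our functions has constant sign, possibly zero, on a neighbourhood of $z$ in $C_z$. That neighbourhood therefore lies in $\sigma^{-1}(X)$. The set $\sigma^{-1}(X)$ is arc-symmetric, and every point of $C_z$ is joined to $z$ by an analytic arc in $C_z$. Hence $C_z\subset\sigma^{-1}(X)$.

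There are only finitely many different sets $C_z$. Thus $\sigma^{-1}(X)$ is a finite union of submanifolds, and it is a zero set by (E).
\end{proof}

\subsection{Models of manifolds}

We need Mikhalkin's theorem \cite{Mi} in the Nash form established in \cite{MP}.
\begin{itemize}
\item[(M)] Any two compact connected Nash manifolds of the same dimension are joined by a finite chain of Nash diffeomorphisms, blowings-up along nowhere dense Nash submanifolds, and inverses of such blowings-up.
\end{itemize}
This applies in setting (A) as well, because every compact analytic manifold is analytically diffeomorphic to a Nash manifold (\cite[\S\,14.1]{BCR} and \cite{G}). For non-compact Nash manifolds we use the following fact.
\begin{itemize}
\item[(B)] Let $C$ be a closed Nash submanifold of $\R^n$. Every large $R$ is a regular value of $|x|^2$ on $C$, and $C$ is Nash diffeomorphic to $C_R\coloneqq\{x\in C:|x|^2<R\}$.
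\end{itemize}
Indeed, the proper Nash function $|x|^2$ has finitely many critical values on $C$, and it is Nash trivial beyond them \cite{CS}. This gives a semialgebraic $C^1$ diffeomorphism $C\to C_R$, which can be approximated by a Nash diffeomorphism (see \cite[Chs.\,II and VI]{Sh}).


\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:operator}}
\label{sec:proof}

The first lemma says that, after blowing-up, there is no obstruction to retracting a manifold onto a submanifold.

\begin{lemma}
\label{lem:retraction}
Let $C$ be a submanifold of a manifold $Z$. There are a multi-blowup $\tau:Z'\to Z$ and a morphism $r:Z'\to C$ such that $C\not\subset S(\tau)$ and $r=\tau$ on $\tau^{-1}(C\setminus S(\tau))$.
\end{lemma}

\begin{proof}
A \emph{generic extension} of a morphism $\varphi:C\to V$ will mean a multi-blowup $\tau:Z'\to Z$ together with a morphism $\Phi:Z'\to V$ such that
\[
C\not\subset S(\tau)\qquad\text{and}\qquad\Phi=\varphi\circ\tau\ \text{ on }\ \tau^{-1}(C\setminus S(\tau)).
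\]
We must find a generic extension of the identity of $C$. This is trivial if $C$ is a point.

Call a morphism \emph{dominant} if its image has non-empty interior. Call a compact connected Nash manifold $V$ \emph{good} if, for all pairs $C\subset Z$, every dominant morphism $C\to V$ has a generic extension. We first show that every $V$ of positive dimension is good.
\smallskip

\emph{Step 1. The sphere $S^k$ is good for $k\geq1$.}
Let $\varphi:C\to S^k$ be dominant, and extend it by (E) to a morphism $b:Z\to\R^{k+1}$. Fix $p\in S^k$, and define
\[
\kappa:\RP^k\to S^k,\qquad\kappa([v])=p-\frac{2\langle p,v\rangle}{|v|^2}\,v.
\]
Then $\kappa([y-p])=y$ for $y\in S^k\setminus\{p\}$. Apply (P) to $b-p$. We obtain a multi-blowup $\tau$ with $S(\tau)\subset b^{-1}(p)$, and a morphism $\Phi$ that extends $\kappa([b\circ\tau-p])$. Since $\varphi$ is not constant, the set $C\cap b^{-1}(p)$ is nowhere dense in $C$. Thus $C\not\subset S(\tau)$. The equality $\Phi=\varphi\circ\tau$ holds over $C\setminus b^{-1}(p)$, and hence over $C\setminus S(\tau)$ by continuity.
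\smallskip

In the next two steps, $\pi:V'\to V$ is the blowing-up along a nowhere dense Nash submanifold $D$.
\smallskip

\emph{Step 2. If $V$ is good, then so is $V'$.}
Let $\varphi:C\to V'$ be dominant. Then $\pi\circ\varphi$ is dominant, so it has a generic extension $(\tau,\Phi)$. The set $A\coloneqq(\pi\circ\varphi)^{-1}(D)$ is a proper analytic subset of $C$, and is therefore nowhere dense. Choose $x\in C\setminus(S(\tau)\cup A)$. Then $\Phi(\tau^{-1}(x))\notin D$.

Lemma~\ref{lem:lift} gives a multi-blowup $\lambda$ with $S(\lambda)\subset\Phi^{-1}(D)$ and a morphism $\Phi'$ with $\pi\circ\Phi'=\Phi\circ\lambda$. By \eqref{eq:S}, we have $x\notin S(\tau\circ\lambda)$. Over $C\setminus S(\tau\circ\lambda)$, the maps $\Phi'$ and $\varphi\circ\tau\circ\lambda$ have the same composition with $\pi$. They consequently agree over the points outside $A$, and by continuity over all points of $C\setminus S(\tau\circ\lambda)$. So $(\tau\circ\lambda,\Phi')$ is a generic extension of $\varphi$.
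\smallskip

\emph{Step 3. If $V'$ is good, then so is $V$.}
Let $\varphi:C\to V$ be dominant. By Lemma~\ref{lem:lift}, there are a multi-blowup $\tau:C'\to C$ and a morphism $\varphi':C'\to V'$ with $\pi\circ\varphi'=\varphi\circ\tau$. The image of $\varphi'$ contains $\pi^{-1}(\varphi(C)\setminus D)$, so $\varphi'$ is dominant. Let $\widehat\tau:Z'\to Z$ be the induced multi-blowup, and let $(\lambda,\Phi')$ be a generic extension of $\varphi'$ for the pair $C'\subset Z'$.

The non-empty open subset $C'\setminus S(\lambda)$ of $C'$ contains a point outside the nowhere dense set $\tau^{-1}(S(\tau))$. By \eqref{eq:S}, the image of that point lies in $C\setminus S(\widehat\tau\circ\lambda)$. If $z$ is any point over $C\setminus S(\widehat\tau\circ\lambda)$, then $\lambda(z)\in C'\setminus S(\lambda)$, and so
\[
\pi(\Phi'(z))=\pi(\varphi'(\lambda(z)))=\varphi(\widehat\tau(\lambda(z))).
\]
Thus $(\widehat\tau\circ\lambda,\pi\circ\Phi')$ is a generic extension of $\varphi$.
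\smallskip

By (M), Steps 1--3 show that every $V$ of positive dimension is good. This proves the lemma for compact $C$, and in particular in setting (A).
\smallskip

\emph{Step 4. Non-compact $C$, in setting \emph{(N)}.}
Let $Z$ be closed in $\R^n$, and choose a Nash diffeomorphism $\iota:C\to C_R$ as in (B). The set
\[
\{(x,t)\in C\times\R:\ |x|^2+t^2=R\}
\]
is compact and smooth. The map $\varphi\coloneqq(\iota,\sqrt{R-|\iota|^2})$ is an open Nash embedding of $C$ into one of its components $V$. Since $V$ is good, $\varphi$ has a generic extension $(\tau,\Phi)$. The first component of $\Phi$ is a morphism
\[
\psi:Z'\to K\coloneqq\{x\in C:|x|^2\leq R\},
\]
and $\psi=\iota\circ\tau$ over $C\setminus S(\tau)$. It remains to push $\psi$ off the boundary of $K$.

Let $\xi$ be the gradient of $|x|^2$ on $C$, and let $\varrho$ be a Nash retraction of a neighbourhood of $C$ onto $C$ \cite[Cor.\,8.9.5]{BCR}. The derivative of $\theta\mapsto|\varrho(x-\theta\xi(x))|^2$ at $\theta=0$ is $-|\xi(x)|^2$, which is negative near the boundary of $K$. By compactness, for small $\varepsilon>0$, the Nash map $P(x,s)\coloneqq\varrho(x-\varepsilon s\,\xi(x))$ satisfies
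\[
P(x,0)=x\quad\text{and}\quad P(x,s)\in C_R\qquad\text{for }x\in K,\ 0<s\leq1.
\]
By (E), choose $a\in\OO(Z)$ with zero set $C$, and a morphism $J:Z\to\R^n$ that extends $\iota$. Put
\[
u\coloneqq(a\circ\tau)^2+|\psi-J\circ\tau|^2,\qquad\psi'\coloneqq P\Bigl(\psi,\frac{u}{1+u}\Bigr).
\]
If $u(z)>0$, then $\psi'(z)\in C_R$. If $u(z)=0$, then $\tau(z)\in C$ and $\psi'(z)=\iota(\tau(z))\in C_R$. The second case occurs at every point over $C\setminus S(\tau)$. Hence $r\coloneqq\iota^{-1}\circ\psi'$ is the required morphism.
\end{proof}

The second lemma finds a smooth piece of a blow-analytic set, to which the first can be applied.

\begin{lemma}
\label{lem:piece}
Let $X\subset M$ be a non-empty blow-analytic set. There are a multi-blowup $\sigma:Z\to M$ and a submanifold $C\subset Z$ such that
\[
\varnothing\neq X\setminus S(\sigma)\subset\sigma(C)\subset X.
\]
\end{lemma}

\begin{proof}
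Consider the pairs $(\sigma,C)$ with $\varnothing\neq X\setminus S(\sigma)\subset\sigma(C)$. One such pair is $(\mathrm{id},M)$. Choose a pair for which $\dim C$ is least. We claim that $\sigma(C)\subset X$.

Otherwise, $X'\coloneqq C\cap\sigma^{-1}(X)$ is a proper blow-analytic subset of $C$. By Lemma~\ref{lem:noeth}(a), we have $X'\subset S(\tau)$ for a multi-blowup $\tau$ of $C$. Its centres $D_0,\dots,D_{m-1}$ have dimension less than $\dim C$. Let $\sigma_i:Z_i\to M$ be the composition of $\sigma$ with the first $i$ steps of $\widehat\tau$. Then $D_i$ is a submanifold of $Z_i$, and
\[
S(\sigma_{i+1})=S(\sigma_i)\cup\sigma_i(D_i).
\]
We have $X\not\subset S(\sigma_0)$, whereas $X\subset S(\sigma)\cup\sigma(X')\subset S(\sigma_m)$. So there is an $i$ with $X\not\subset S(\sigma_i)$ and $X\subset S(\sigma_{i+1})$. Then $\varnothing\neq X\setminus S(\sigma_i)\subset\sigma_i(D_i)$, contrary to the minimality of $\dim C$.
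\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
The main implication is $\mathrm{(i)}\Rightarrow\mathrm{(v)}$. Let $X$ be a non-empty blow-analytic set. By Lemma~\ref{lem:noeth}(b) and noetherian induction, we may assume that $M$ has a random retraction onto every non-empty blow-analytic set strictly contained in $X$.

Choose $\sigma:Z\to M$ and $C$ by Lemma~\ref{lem:piece}, and then $\tau:Z'\to Z$ and $r$ by Lemma~\ref{lem:retraction}. Put
\[
\pi\coloneqq\sigma\circ\tau,\qquad\rho\coloneqq\sigma\circ r,\qquad S\coloneqq S(\pi),\qquad Y\coloneqq X\cap S.
\]
The morphism $\rho:Z'\to M$ takes its values in $\sigma(C)\subset X$. If $\pi(z)\in X\setminus S$, then $\tau(z)$ is the only point of $Z$ over $\pi(z)$, so it belongs to $C\setminus S(\tau)$. Therefore
\begin{equation}
\label{eq:rho}
\rho=\pi\quad\text{on }\ \pi^{-1}(X\setminus S).
\end{equation}

The blow-analytic set $Y$ is strictly smaller than $X$. Indeed, $C\cap\sigma^{-1}(S(\sigma))$ is a proper analytic subset of $C$, so it cannot contain the non-empty open set $C\setminus S(\tau)$. A point of $C$ outside both $\sigma^{-1}(S(\sigma))$ and $S(\tau)$ is mapped by $\sigma$ into $X\setminus S$.

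If $Y\neq\varnothing$, let $(\nu_x)$ be a random retraction onto $Y$. If $Y=\varnothing$, let $\nu_x=\delta_{x_0}$ for all $x$, where $x_0$ is a fixed point of $X$.

Choose a non-negative $e\in\OO(Z')$ with zero set $\pi^{-1}(S)$. On the complement of that set, define
\[
c\coloneqq\frac{e}{e+|\rho-\pi|^2}\,.
\]
We now put
\begin{equation}
\label{eq:def-mu}
\mu_x\coloneqq
\begin{cases}
(1-c(z))\,\nu_x+c(z)\,\delta_{\rho(z)} & \text{if }x\notin S\text{ and }z=\pi^{-1}(x),\\
\nu_x & \text{if }x\in S.
\end{cases}
\end{equation}
These are probability measures on $X$. For $x\in Y$ we have $\mu_x=\nu_x=\delta_x$. For $x\in X\setminus S$, equation \eqref{eq:rho} gives $\rho(z)=x$ and $c(z)=1$, so again $\mu_x=\delta_x$.

It remains to write $\mu$ in the form \eqref{eq:mu}. By (P), there is a multi-blowup $\lambda:W\to Z'$ on which $[e:|\rho-\pi|^2]$ extends to a morphism into $\RP^1$. By continuity, its image lies in the closed arc $\{[\alpha:\beta]:\alpha,\beta\geq0\}$, near which $\alpha/(\alpha+\beta)$ is a Nash function. Hence $c\circ\lambda$ extends to a morphism $\widetilde c:W\to[0,1]$, and
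\begin{equation}
\label{eq:c}
\widetilde c\cdot\bigl((e+|\rho-\pi|^2)\circ\lambda\bigr)=e\circ\lambda\quad\text{on }W.
\end{equation}
By Lemma~\ref{lem:lift}, after blowing up further we may also assume that
\[
\nu_{\pi(\lambda(t))}=\sum_jw_j(t)\,\delta_{\rho_j(t)}\qquad\text{for }t\in W,
\]
with non-negative $w_j\in\OO(W)$ and morphisms $\rho_j$ with values in $X$.

Let $t\in W$, and write $z=\lambda(t)$ and $x=\pi(z)$. We claim that
\begin{equation}
\label{eq:key}
\mu_x=(1-\widetilde c(t))\,\nu_x+\widetilde c(t)\,\delta_{\rho(z)}.
\end{equation}
If $x\notin S$, then $\widetilde c(t)=c(z)$, and this is the definition \eqref{eq:def-mu}. If $x\in S$, then $e(z)=0$, so \eqref{eq:c} shows that $\widetilde c(t)=0$ or $\rho(z)=x$. In the second case $x\in X\cap S=Y$, and so $\delta_{\rho(z)}=\delta_x=\nu_x$. In both cases the right side of \eqref{eq:key} equals $\nu_x=\mu_x$. This proves the claim.

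Thus \eqref{eq:mu} holds for the multi-blowup $\pi\circ\lambda$, with weights $(1-\widetilde c)w_j$ and $\widetilde c$, and maps $\rho_j$ and $\rho\circ\lambda$. This establishes (v).
\smallskip

$\mathrm{(v)}\Rightarrow\mathrm{(iv)}$. In the notation of \eqref{eq:mu}, the function $Ef(x)=\int f\,d\mu_x$ extends $f$ and satisfies
\begin{equation}
\label{eq:E}
Ef\circ\sigma=\sum_{j=1}^Nw_j\cdot(f\circ\rho_j).
\end{equation}
If $f$ is blow-analytic on $X$, then each $f\circ\rho_j$ is blow-analytic on $Z$. A single multi-blowup $\tau$ of $Z$ turns all of them into morphisms, and then $Ef\circ\sigma\circ\tau$ is a morphism.
\smallskip

$\mathrm{(iv)}\Rightarrow\mathrm{(ii)}$. We use the test functions of \cite[Prop.\,1]{AS2}; see also \cite{AACV}. For $a\in M\setminus X$, the function $|x-a|^{-2}$ is blow-analytic on $X$. Let $F_a$ be a blow-analytic extension of it. Then $g_a\coloneqq1-|x-a|^2F_a$ vanishes on $X$ and equals $1$ at $a$. So $X$ is the intersection of the blow-analytic sets $g_a^{-1}(0)$. By Lemma~\ref{lem:noeth}(b), finitely many of them suffice, and the sum of the corresponding $g_a^2$ has zero set $X$.
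\smallskip

Finally, $\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$ holds because arcs lift, and $\mathrm{(iii)}\Rightarrow\mathrm{(i)}$ is Lemma~\ref{lem:inequalities}.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:operator}}
The first three assertions hold because each $\mu_x$ is a finitely supported probability measure on $X$, and $\mu_x=\delta_x$ for $x\in X$.

For (a), let $\gamma$ be an analytic arc in $M$, and lift it to an analytic arc $\widetilde\gamma$ in $Z$. By \eqref{eq:E},
\[
Ef\circ\gamma=\sum_{j=1}^N(w_j\circ\widetilde\gamma)\cdot\bigl(f\circ(\rho_j\circ\widetilde\gamma)\bigr).
\]
Each $\rho_j\circ\widetilde\gamma$ is an analytic arc in $X$, so the right side is analytic.

Property (b) follows from \eqref{eq:E}, since the proper surjection $\sigma$ is a quotient map. Property (c) was proved above. For (d), note that $\sigma$, $w_j$ and $\rho_j$ are semialgebraic in setting (N). In setting (A) they are globally subanalytic, because $Z$ is compact. Formula \eqref{eq:E} is a first-order definition of the graph of $Ef$ in terms of these maps and $f$.
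\qed

\begin{remark}
\label{rem:more}
The same argument shows that $E$ preserves definability in any expansion of the real field in setting (N), and in any expansion of $\R_{\mathrm{an}}$ in setting (A). Parameters are allowed as well: if $f$ is arc-analytic on $X\times Q$, where $Q\subset\R^m$, then $(x,q)\mapsto E(f(\cdot,q))(x)$ is arc-analytic on $M\times Q$.
\end{remark}

\begin{remark}
\label{rem:sharp}
Blow-analytic sets need not be semianalytic. Let $V\subset\RP^{n-1}$ be a compact analytic submanifold of positive codimension that lies in no algebraic hypersurface, and let $X\subset\RP^n$ be the projective cone over $V$. The blowing-up of the vertex pulls $X$ back to a union of two submanifolds, so $X$ is blow-analytic. If an analytic germ at the vertex vanishes on $X$, then all its homogeneous terms vanish on $V$, so the germ is zero. Since $X$ has empty interior, it is not semianalytic.

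On the other hand, no extension theorem can cover all subanalytic arc-symmetric sets. Let $X$ be such a set in a compact $M$, and suppose that every globally subanalytic arc-analytic function on $X$ has an extension of the same kind. These sets satisfy the descending chain condition \cite{A1}, so the proof of $\mathrm{(iv)}\Rightarrow\mathrm{(ii)}$ shows that $X$ is the zero set of a globally subanalytic arc-analytic function. This is false for the subset of the four-torus constructed in \cite[Prop.\,2.1]{A2}.
\end{remark}

Our results leave one part of the subanalytic question unsettled, because the proof needs global blowings-up for the set, though not for the function.

\begin{problem}
\label{prob:1}
Let $X$ be the zero set of a continuous subanalytic arc-analytic function on a compact analytic manifold $M$. Does every function of this class on $X$ extend to one on $M$, even if $X$ is not assumed blow-analytic?
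\end{problem}


\section{Some applications}
\label{sec:corollaries}

Compactness of the ambient manifold can be dropped if one extends only to a relatively compact part of it.

\begin{corollary}
\label{cor:local}
Let $\Omega$ be a real analytic manifold, not necessarily compact, and let $U\subset\Omega$ be open and relatively compact. Let $X\subset\Omega$ be an arc-symmetric set described by finitely many analytic equations and inequalities on $\Omega$. Then, for every arc-analytic $f:X\to\R$, there is an arc-analytic $F:U\to\R$, depending linearly on $f$, with $F=f$ on $X\cap U$. If $f$ is continuous and subanalytic, then so is $F$.
\end{corollary}

\begin{proof}
Embed $\Omega$ as a closed submanifold of $\R^n$, and choose a regular value $R$ of $|x|^2$ on $\Omega$ with $|x|^2<R$ on $\overline U$. Then
\[
\widehat\Omega\coloneqq\{(x,t)\in\Omega\times\R:\ |x|^2+t^2=R\}
\]
is a finite disjoint union of compact analytic manifolds. Let $p:\widehat\Omega\to\Omega$ be the projection. The set $p^{-1}(X)$ satisfies condition (iii) of Theorem~\ref{thm:main} in each component that it meets. Extend $f\circ p$ to those components by Theorem~\ref{thm:operator}, and by zero to the others. Calling the result $G$, put $F(x)=G(x,\sqrt{R-|x|^2})$.
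\end{proof}

In particular, every arc-analytic function on a real analytic set, or on an arc-symmetric semianalytic set, is locally the restriction of an arc-analytic function on the ambient manifold.

Since $E$ does not increase the supremum norm, it also handles maps into manifolds.

\begin{corollary}
\label{cor:maps}
Let $X$ be a non-empty blow-analytic subset of a compact analytic manifold $M$, and let $V$ be an analytic submanifold of $\R^k$. Let $g:M\to V$ be a continuous map whose restriction to $X$ is arc-analytic. Then $g$ is a uniform limit of continuous arc-analytic maps $M\to V$ that agree with $g$ on $X$. If $g|_X$ is subanalytic, these maps can be chosen subanalytic.
\end{corollary}

\begin{proof}
Choose a polynomial map $q$ with $|q-g|<\varepsilon$ on $M$, and put $G=q+E((g-q)|_X)$. Then $G=g$ on $X$, and $|G-g|<2\varepsilon$ on $M$. For small $\varepsilon$, compose $G$ with an analytic retraction of a neighbourhood of $V$ onto $V$.
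\end{proof}

Next, the dictionary of \cite{Ku}, \cite{AS1} and \cite{AS2} has a full analytic counterpart. Write $\B(X)$ for the ring of blow-analytic functions on $X$, and $\I(X)\subset\B(M)$ for the ideal of functions that vanish on $X$.

\begin{corollary}
\label{cor:dictionary}
The blow-analytic subsets of a compact connected analytic manifold $M$ are the closed sets of a noetherian topology. The map $X\mapsto\I(X)$ is a bijection between these sets and the radical ideals of $\B(M)$, and $\B(X)\simeq\B(M)/\I(X)$.
\end{corollary}

\begin{proof}
In view of Lemma~\ref{lem:noeth} and Theorem~\ref{thm:main}, we only have to show that if $X$ is the zero set of an ideal $J$, then every $f\in\I(X)$ has a power in $J$. By noetherianity, $X=g^{-1}(0)$ for some $g\in J$. We may assume that $f\neq0$, and then $g\neq0$.

Choose a multi-blowup $\sigma:Z\to M$ such that $f\circ\sigma$ and $g\circ\sigma$ are locally monomials times units in the same coordinates. Each variable that divides $g\circ\sigma$ also divides $f\circ\sigma$. By compactness, $(f\circ\sigma)^k=u\cdot(g\circ\sigma)$ for some $k$ and some $u\in\OO(Z)$. Define $h=f^{k+1}/g$ off $X$, and $h=0$ on $X$. Then $h\circ\sigma=u\cdot(f\circ\sigma)$, so $h\in\B(M)$ and $f^{k+1}=gh\in J$.
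\end{proof}

\begin{remark}
\label{rem:limits}
Two natural strengthenings of our theorems are false, already for plane curves.

First, the measures cannot be replaced by points. Let $X=\{xy=0\}\subset\R^2$. An arc-analytic retraction $\R^2\to X$ would send the line through $(1,0)$ and $(0,1)$ to an analytic arc in $X$ through both points, and no such arc exists.

Second, Lipschitz continuity cannot be added to the list in Theorem~\ref{thm:operator}, whatever method of extension is used. Let $X$ be the union of the cusps $y^2=x^3$ and $y^2=-x^3$, and let $f(x,y)=\max(x,0)$. The function $f$ is Lipschitz and semialgebraic. It is arc-analytic on $X$, because every analytic arc in $X$ stays in one cusp. However, any Lipschitz extension $F$ of $f|_X$ satisfies
\[
F(t,0)=\max(t,0)+O(|t|^{3/2}),
\]
so its restriction to the $x$-axis is not differentiable at the origin.
\end{remark}


\end{document}
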